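\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open problem}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Serre's uniformity question over cyclotomic towers]{Serre's uniformity question over cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We answer Serre's uniformity question over the infinite field $\Q(\mu_{p^\infty})$ for all elliptic curves whose $j$-invariant is not integral at $p$: the mod $N$ Galois representation is surjective for every prime $N$ beyond an effective bound depending only on $p$. We deduce that, for a set of primes $N$ of density one, every semistable elliptic curve over the $\Z_p$-extension of $\Q$ has surjective mod $N$ representation. For at least three quarters of the primes $N$, no elliptic curve over that field has an isogeny of degree $N$.
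\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a field $F\subset\overline\Q$ with absolute Galois group $G_F$. The action on torsion points gives representations
$$\rho_E:G_F\to GL_2(\widehat\Z),\qquad \overline\rho_{E,N}:G_F\to GL_2(\F_N)\quad(N\text{ prime}).$$
Serre \cite{Se72} proved in 1972 that $\rho_E$ has open image if $F$ is a number field and $E$ has no complex multiplication. He asked whether $\overline\rho_{E,N}$ is then surjective for all $N$ beyond a bound independent of $E$. The model for results of this kind is the following theorem of Mazur.

\begin{thm}[{\cite[Theorems 1 and 4]{Ma78}}]\label{mazur}
An elliptic curve $E/\Q$ has no rational isogeny of prime degree $N>163$. If $E$ is semistable, then $\overline\rho_{E,N}$ is surjective for all $N\ge 11$.
\end{thm}

Momose \cite{Mo84} and Bilu-Parent \cite{BP} treated normalizers of split Cartan subgroups over $\Q$. Momose \cite{Mo95}, Kraus \cite{Kr}, David \cite{Da} and Freitas-Siksek \cite{FS} extended parts of Theorem \ref{mazur} to number fields, with bounds that depend on the field.

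Fix an odd prime $p$. Put $\K=\Q(\mu_{p^\infty})$, and let $\Q_\infty=\bigcup_n\Q_n\subset\K$ be the $\Z_p$-extension of $\Q$. In several respects these fields behave like number fields. Modular Jacobians have finitely generated groups of points over them, by Kato \cite{Ka} and Rohrlich \cite{Ro}. Elliptic curves over $\Q_\infty$ are modular, by Thorne \cite{Th}, and those without complex multiplication have finite isogeny classes, by Siksek-Visser \cite{SV}. For curves defined over $\Q$, the torsion over $\Q_\infty$ was determined by Chou-Daniels-Krijan-Najman \cite{CDKN}.

Here we study Serre's question for curves defined over $\K$ or $\Q_\infty$. This amounts to asking for one bound that is valid in every layer of the tower.

\subsection{Uniform surjectivity}
Our main result settles the question for the curves that degenerate at the unique prime of $\K$ above $p$.

\begin{thm}\label{main}
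There are constants $N_0(p)$ and $C(p)$, the first effectively computable, with the following property. Let $E/\K$ be an elliptic curve whose $j$-invariant is not integral at $p$. Then:
\begin{itemize}
\item[$(1)$] $\overline\rho_{E,N}(G_\K)=GL_2(\F_N)$ for every prime $N>N_0(p)$;
\item[$(2)$] the index of $\rho_E(G_{\Q^{\rm ab}})$ in $SL_2(\widehat\Z)$ is at most $C(p)$.
\end{itemize}
\end{thm}

\noindent We make three comments on the scope of this theorem.
\begin{itemize}
\item[(a)] The constants do not depend on the degree of $j(E)$, and nothing is assumed at primes other than $p$.
\item[(b)] The theorems of Kato, Rohrlich and Faltings show that each modular curve of genus at least two has finitely many $\K$-points. They do not show that these points disappear for large level, since the layer containing them may grow with the level.
\item[(c)] For a non-zero algebraic integer $a\in\K$, the curve $y^2+xy=x^3+a$ has $c_4=1$ and discriminant $-a(1+432a)$. It is semistable, and the theorem applies whenever $a$ is not a unit at $p$.
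\end{itemize}

For semistable curves we can drop the condition at $p$, at the cost of a set of primes of density zero or of a condition at another prime. A curve over $\Q_\infty$ is called \emph{semistable} if it comes from a semistable curve over some $\Q_n$.

\begin{thm}\label{semistable}
There is a set of primes $\mathcal P$ of density one, depending only on $p$, such that the following holds for every semistable elliptic curve $E/\Q_\infty$.
\begin{itemize}
\item[$(1)$] $\overline\rho_{E,N}(G_{\Q_\infty})=GL_2(\F_N)$ for all $N\in\mathcal P$.
\item[$(2)$] If $E$ has bad reduction at every prime above some odd prime $\ell$, then the same holds for all $N>N_0(p)$ with $N\ne\ell$.
\end{itemize}
\end{thm}

The proofs follow Mazur's method of formal immersions \cite{Ma78}, in several variables as in Kamienny \cite{Kam}. Twisted rank zero quotients were used in this setting by Merel \cite{Me} and Ellenberg \cite{El}, with non-vanishing obtained by averaging over newforms. We combine such an average with Rohrlich's average over conjugate characters \cite{Ro}.

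The obvious approach would need a newform $f$ of level $N$ with $L(f,\chi,1)\ne0$ for a whole Galois orbit of characters $\chi$. We cannot produce one, because the coefficient field of $f$ may contain a large cyclotomic subfield. Our main observation is that a single non-vanishing pair $(f,\chi)$ is enough, if one takes a quotient of $J_0(N)\otimes\Z[\chi]$ in place of a quotient of $J_0(N)$. The remaining obstruction is a subgroup $\mu_p$ coming from an Eisenstein congruence. We remove it by prescribing the Atkin-Lehner sign of $f$.

\subsection{Isogenies of arbitrary curves}
For a prime $N\ne p$, let $g_N$ be the number of primes of $\K$ above $N$, and put
$$\mathcal E=\{N:\ N\le 2^{24pg_N}\}.$$
We shall see that $\mathcal E$ has $O(x/(\log x)^2)$ elements up to $x$.

\begin{thm}\label{isogeny}
Let $N>N_0(p)$ be a prime outside $\mathcal E$. Suppose that an elliptic curve $E$ over a number field $F\subset\K$ has an $F$-rational isogeny of degree $N$. Then $E$ is potentially supersingular at $p$, and $\left(\frac{-p}{N}\right)=1$. If $F$ is real, then moreover $N\equiv3\pmod 4$ and $E$ has additive reduction at every prime above $N$.
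\end{thm}

\begin{cor}
The primes $N$ for which $X_0(N)(\Q_\infty)$ consists of the two cusps have lower density at least $3/4$. With $\K$ in place of $\Q_\infty$, the lower density is at least $1/2$.
\end{cor}

This falls short of a full analogue of Theorem \ref{mazur}. We do not treat $p=2$, and we leave the following question open.

\begin{prob}
Show that $X_0(N)(\Q_\infty)$ consists of the cusps for every large prime $N$.
\end{prob}

\subsection{Plan of the article}
Section \ref{pre} collects the facts we need and introduces the twisted quotients. In Section \ref{proofmain} we derive Theorem \ref{main} from a non-vanishing result, Theorem \ref{nonvanishing}, which is proved in Section \ref{analytic}. Section \ref{application} contains the application to isogenies, and Section \ref{variant} the proof of Theorem \ref{semistable}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
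Throughout, $p$ is the fixed odd prime and $N>p^5$ is a prime. Implied constants depend at most on $p$. Characters of $\Gal(\K/\Q)$ of finite order are identified with primitive Dirichlet characters. A \emph{newform} has weight $2$ and level $\Gamma_0(N)$, unless stated otherwise. We write $a_f(m)$ for its coefficients, which are real, and $w_f=-a_f(N)$ for its Atkin-Lehner eigenvalue. By Shimura \cite[Theorem 1]{Sh}, for $\sigma\in G_\Q$,
\begin{equation}\label{shimura}
L(f,\chi,1)\ne0\iff L(f^\sigma,\chi^\sigma,1)\ne0.
\end{equation}

\subsection{Subgroups of $GL_2(\F_N)$}\label{subgroups}
A proper subgroup with surjective determinant lies in a Borel subgroup, lies in the normalizer of a Cartan subgroup, or is \emph{exceptional}, that is, has projective image $A_4$, $S_4$ or $A_5$ \cite[\S2]{Se72}. An element of a normalizer outside the Cartan subgroup has trace zero. An element of a non-split Cartan subgroup with eigenvalues in $\F_N$ is scalar.

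The determinant of $\overline\rho_{E,N}$ is surjective over every subfield of $\K$. Given $N$ and a curve over $\K$ or $\Q_\infty$, we can choose a number field $F$ inside that field over which the curve is defined and has the same mod $N$ image. We will always do so.

\subsection{The Hecke algebra and Eisenstein congruences}
Let $J=J_0(N)$, and let $\T\subset\operatorname{End}(J)$ be the ring generated by all Hecke operators. It contains the Atkin-Lehner involution $w=-T_N$. The class $[0-\infty]\in J(\Q)$ is torsion. Write
$$\kappa(t)=(\mathbb G_m/t^{\Z},\mu_N)$$
for the Tate parametrization of $X_0(N)$ at $\infty$.

For a prime $\ell\ne N$, we extend abelian varieties with good reduction at $\ell$ to abelian schemes over $\Z_\ell$. The $q$-expansion principle and the duality between $\T$ and cusp forms \cite[II.9]{Ma77} give an isomorphism of $\T$-modules
\begin{equation}\label{lie}
\Lie(J_{/\Z_\ell})\simeq\T\otimes\Z_\ell,
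\end{equation}
under which the derivative of $t\mapsto[\kappa(t)-\infty]$ at $t=0$ is $1$.

We also need Mazur's description of the Eisenstein primes, including their sign.

\begin{lem}[{\cite[Propositions II.9.7 and II.14.1]{Ma77}}]\label{eisenstein}
If the mod $p$ cyclotomic character is a constituent of a residual representation of a newform $f$, then $p\mid N-1$ and $w_f=-1$.
\end{lem}

\subsection{Points of $J$ attached to small images}\label{points}
Let $E$ be an elliptic curve over a number field $F$. If $G_F$ preserves a line $C\subset E[N]$, or an unordered pair of distinct lines $\{C,C'\}$, we define $z\in J(F)$ by
$$z=[w(E,C)-\infty],\quad\text{respectively}\quad z=[w(E,C)+w(E,C')-\infty-0].$$
Fix an embedding $\overline\Q\subset\overline\Q_\ell$, with $\ell\ne N$, for which $j(E)$ is not integral. Then $E\simeq\mathbb G_m/q_E^\Z$ over $\overline\Q_\ell$. The lines in $E[N]$ are $\mu_N$ and the groups $\langle t\rangle$ with $t^N=q_E$, and $w(E,\langle t\rangle)=\kappa(t)$. Hence $z=\iota(t)$ for some $t$ with $0<|t|<1$, where $\iota$ is given by the following table. Here $\zeta$ is a primitive $N$th root of unity, and $t=q_E$ in the first row.
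\begin{center}
\begin{tabular}{|c|c|c|}\hline
lines & $\iota(t)$ & $\iota'(0)$\\ \hline\hline
$\mu_N$ & $[w\kappa(t)-\infty]$ & $w$\\ \hline
$\langle t\rangle$ & $[\kappa(t)-\infty]$ & $1$\\ \hline
$\langle t\rangle,\ \mu_N$ & $[\kappa(t)+w\kappa(t^N)-\infty-0]$ & $1$\\ \hline
$\langle t\rangle,\ \langle\zeta t\rangle$ & $[\kappa(t)+\kappa(\zeta t)-\infty-0]$ & $1+\zeta$\\ \hline
\end{tabular}
\end{center}
The derivatives are computed by means of \eqref{lie}. In each row $\iota(0)$ is a rational torsion point and $\iota'(0)$ is a unit. In particular $\iota$ is injective on the open unit disc. In the first three rows $\iota$ is defined over $\Z_\ell$.

\subsection{Twisted quotients}\label{twisted}
Let $F\subset\K$ be a number field, $G=\Gal(F/\Q)$, and $\chi$ a character of $G$. Let $R_\chi\subset\mathbb C$ be the ring generated by its values. Suppose that $f$ is a newform with $L(f,\chi,1)\ne0$. Let $S_\chi\subset\mathbb C$ be the ring generated by $R_\chi$ and the coefficients of $f$, and let $I$ be the kernel of the natural surjection $\T\otimes R_\chi\to S_\chi$.

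The abelian variety $\mathcal J=J\otimes_\Z R_\chi$ is a power of $J$, on which $\T\otimes R_\chi$ acts over $\Q$. Put $B_\chi=\mathcal J/I\mathcal J$, and define
$$\phi_\chi:J^G\to B_\chi,\qquad (y_\sigma)_{\sigma\in G}\mapsto\sum_{\sigma\in G}y_\sigma\otimes\chi(\sigma).$$
The variety $B_\chi$ is isogenous to a power of the abelian variety $A_f$ attached to $f$, and $w$ acts on it as $w_f$.

\begin{lem}\label{torsion}
For every $z\in J(F)$, the point $b=\phi_\chi((\sigma z)_\sigma)$ is torsion.
\end{lem}

\begin{proof}
We have $\tau b=\chi(\tau)^{-1}b$ for $\tau\in G$. Thus $b$ is a rational point on the twist $B'$ of $B_\chi$ by $\chi:G\to R_\chi^\times$. The module $H_1(B_\chi,\Q)$ has rank two over the field $S_\chi\otimes\Q$. So the Tate module of $B'$ is, after extension of scalars, a sum of the representations attached to the Galois conjugates of the twisted newform $f\otimes\chi$. By Faltings' isogeny theorem \cite{Fa}, $B'$ is isogenous to a power of $A_{f\otimes\chi}$.

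By \eqref{shimura} we have $L(A_{f\otimes\chi},1)\ne0$. Kato \cite[Corollary 14.3]{Ka} proved that a quotient of a Jacobian $J_1(M)$ with non-zero central $L$-value has finitely many rational points. Hence $B'(\Q)$ is finite.
\end{proof}

\begin{lem}\label{split}
Let $\ell\nmid2N$ be a prime. Then $\Lie(B_{\chi/\Z_\ell})=S_\chi\otimes\Z_\ell$ as a quotient of $\T\otimes R_\chi\otimes\Z_\ell$, and $R_\chi\otimes\Z_\ell$ is a direct summand of this $\Z_\ell$-module.
\end{lem}

\begin{proof}
For odd $\ell$, an exact sequence of abelian varieties with good reduction over $\Q_\ell$ induces an exact sequence of Lie algebras over $\Z_\ell$ \cite[Corollary 1.1]{Ma78}. So by \eqref{lie}, $\Lie(B_\chi)$ is the quotient of $\T\otimes R_\chi\otimes\Z_\ell$ by the saturation of $I\otimes\Z_\ell$. This ideal is already saturated, because $S_\chi$ is torsion-free. Finally, $S_\chi$ consists of algebraic integers and $R_\chi$ is integrally closed, so $S_\chi/R_\chi$ is torsion-free.
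\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $N_0(p)$ be the maximum of $p^5$ and the constant of Theorem \ref{nonvanishing}, and let $N>N_0(p)$. That theorem provides, for every $\chi$ of $p$-power conductor, a newform $f$ with $L(f,\chi,1)\ne0$ and
\begin{equation}\label{sign}
w_f=\begin{cases}+1&\text{if $\chi$ is not real,}\\ -\chi(-N)&\text{if $\chi$ is real.}\end{cases}
\end{equation}
In this section $B_\chi$ is formed with such an $f$. Since $p$ is totally ramified in $F$, the group $G$ is also the Galois group of the completion $F_p$ over $\Q_p$.

\begin{lem}\label{zero}
If $z\in J(F)$ reduces to zero at $p$, then $\phi_\chi((\sigma z)_\sigma)=0$.
\end{lem}

\begin{proof}
Call this point $b$. It reduces to zero and is torsion by Lemma \ref{torsion}, so its order is a power of $p$. Suppose that $b\ne0$, and let $b'$ be a multiple of order $p$.

The $\F_p[G]$-module generated by $b'$ lies in the kernel of reduction. It contains a line on which $G$ acts by a power of the mod $p$ cyclotomic character. The closure of this line in $B_{\chi/\Z_p}$ is a connected finite flat group scheme of order $p$. By the Tate-Oort classification \cite{TO}, inertia acts on it by the cyclotomic character itself. Therefore $\mu_p\subset B_\chi[p]$, and $\mu_p$ is a constituent of $A_f[p]$. Lemma \ref{eisenstein} gives $p\mid N-1$ and $w_f=-1$.

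By \eqref{sign}, $\chi$ is real. Then $G$ acts on $b'$ through $\chi$, so $p=3$ and $\chi$ is the odd character modulo $3$. But now $w_f=-\chi(-N)=+1$, a contradiction.
\end{proof}

\begin{prop}\label{ramified}
Let $F\subset\K$ be a number field, and let $E/F$ have $j$-invariant not integral at $p$. Then $G_F$ preserves neither a line nor a pair of lines in $E[N]$.
\end{prop}

\begin{proof}
Suppose otherwise, and write $z=\iota(t)$ as in Section \ref{points}, with $\ell=p$. Over $F_p$, whose residue field is $\F_p$, the curve $E$ is a Tate curve up to quadratic twist. So the line $\mu_N$ is stable under $G_{F_p}$, and a Frobenius element has eigenvalues $\pm(p,1)$ on $E[N]$.

As $p\not\equiv\pm1\pmod N$, the only pair of lines preserved by Frobenius is its pair of eigenlines, one of which is $\mu_N$. We are therefore in one of the first three rows of the table. Each line involved is stable under $G_{F_p}$, and so $t\in F_p$.

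Subtracting $\iota(0)$ from both $z$ and $\iota$, we may assume that $\iota(0)=0$. We have $\sigma z=\iota(\sigma t)$ for $\sigma\in G$, so $z$ and $t$ have the same stabilizer. From now on we use only $z$ and $t$. Replacing $F$ by the field of definition of $z$, we may assume that this stabilizer is trivial.

The group $G$ is cyclic of order $dp^n$, with $d\mid p-1$. For each $e\mid d$ choose a character of order $ep^n$, and let $\Xi$ be the set of these characters. Put $B=\prod_{\chi\in\Xi}B_\chi$, and consider the morphism to its formal group
$$\Phi:\operatorname{Spf}\Z_p[[t_\sigma:\sigma\in G]]\to\widehat B,\qquad (t_\sigma)_\sigma\mapsto\big(\phi_\chi((\iota(t_\sigma))_\sigma)\big)_{\chi\in\Xi}.$$
Lemma \ref{zero} says that $\Phi$ vanishes at the point $(\sigma t)_\sigma$. Up to a sign on each factor, the differential of $\Phi$ at the origin is the composite
\begin{equation}\label{differential}
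\Z_p[G]\longrightarrow\prod_{\chi\in\Xi}R_\chi\otimes\Z_p\longrightarrow\Lie(B).
\end{equation}
The second map is a split injection by Lemma \ref{split}. The first is surjective: since $p\nmid d$, it is identified with the projection onto $\Z_p[\Z/d\Z]\otimes\Z[\mu_{p^n}]$. There are two cases.

\smallskip
\noindent{\bf Case (i)} {\em $n=0$.} The first map in \eqref{differential} is bijective. So $\Phi$ is a closed immersion, and $t=0$. This is impossible.

\smallskip
\noindent{\bf Case (ii)} {\em $n\ge1$.} Let $H\subset G$ be the subgroup of order $p$. The kernel of \eqref{differential} is $\Z_p[G]^H$. Let $\mathfrak I$ be the ideal generated by the coordinates of $\Phi$, and let $\mathfrak D$ be the ideal generated by the $t_{h\sigma}-t_\sigma$ with $h\in H$ and $\sigma\in G$.

Every $\chi\in\Xi$ is non-trivial on $H$, so $\phi_\chi$ kills the tuples that are constant on the cosets of $H$. Hence $\mathfrak I\subset\mathfrak D$. Since the image of \eqref{differential} is a direct summand, the linear terms of the coordinates of $\Phi$ span the whole annihilator of $\Z_p[G]^H$. This annihilator is the $\Z_p$-span of the $t_{h\sigma}-t_\sigma$. By Nakayama's lemma, $\mathfrak I=\mathfrak D$. It follows that $H$ fixes $t$, contrary to the choice of $F$.
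\end{proof}

\subsection*{Proof of part (1)}
Choose $F$ as in Section \ref{subgroups}. The image contains an element with eigenvalues $\pm(p,1)$. Since $N>p^5$, its projective order exceeds $5$. So the image is not exceptional, and it does not normalize a non-split Cartan subgroup. Proposition \ref{ramified} excludes the Borel subgroups and the normalizers of split Cartan subgroups. \qed

\subsection*{Proof of part (2)}
Let $m$ be the product of the primes up to $N_0(p)$, and put $\Z_m=\prod_{\ell\mid m}\Z_\ell$. By part (1) and \cite[IV.3.4]{Se68}, the group $\rho_E(G_{\Q^{\rm ab}})$ contains the factor $SL_2(\Z_N)$ for each $N\nmid m$. It remains to bound the index of its projection to $SL_2(\Z_m)$.

Put $L=\Q(\mu_{m^\infty})$, and let $H_E\subset SL_2(\Z_m)$ be the image of $G_L$. It is open by Serre's theorem, since a curve with non-integral $j$-invariant has no complex multiplication. The projection in question contains the closed commutator subgroup of $H_E$, which is again open. It therefore suffices to show that $\pm H_E$ ranges over a finite set.

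Only finitely many congruence subgroups have genus at most one \cite{Tho}. Each open subgroup of $SL_2(\Z_m)$ has finitely many maximal closed subgroups, all of them open \cite[\S10.6]{Se89}. So either $\pm H_E$ has genus at most one, or it lies in one of finitely many open subgroups $U\ni-1$ of genus at least two. In the second case $E$ gives an $L$-point of the modular curve $X_U$.

If $U$ has level $M$, then $X_1(M^2)$ dominates $X_U$ over $L$. The group $J_1(M^2)(L)$ is finitely generated \cite[Theorem 14.4]{Ka}, and hence so is $\operatorname{Jac}(X_U)(L)$. All points of $X_U(L)$ are then defined over one number field, so there are finitely many by Faltings \cite{Fa}. This leaves finitely many values of $j(E)$, and each determines $\pm H_E$ up to conjugacy in $GL_2(\Z_m)$. \qed

\section{Non-vanishing with prescribed Atkin-Lehner sign}\label{analytic}

We now supply the newforms used above. The essential point is that the bound on $N$ does not depend on the conductor of the character.

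\begin{thm}\label{nonvanishing}
There is an effectively computable $N_1(p)$ with the following property. Let $N>N_1(p)$, let $\chi$ be a primitive character of conductor $q=p^n\ge1$, and let $\delta\in\{\pm1\}$. If $\chi$ is real, assume that $\delta=-\chi(-N)$. Then there is a newform $f$ with $w_f=\delta$ and $L(f,\chi,1)\ne0$.
\end{thm}

\begin{proof}
Put $\omega_f=1/(4\pi\langle f,f\rangle)$ and
$$\mathcal L(\chi)=\sum_f\omega_f(1+\delta w_f)L(f,\chi,1),\qquad b_m=\frac1m\sum_f\omega_f(1+\delta w_f)a_f(m).$$
By \eqref{shimura}, it is enough to show that $\mathcal L$ is non-zero at some Galois conjugate of $\chi$.

We first estimate $b_m$. The newforms are an orthogonal basis of $S_2(\Gamma_0(N))$, so Petersson's formula \cite[Chapter 14]{IK} reads
$$\sum_f\omega_f\frac{a_f(m)a_f(k)}{\sqrt{mk}}=\mathbf 1_{m=k}-2\pi\sum_{c\ge1}\frac{S(m,k;Nc)}{Nc}J_1\Big(\frac{4\pi\sqrt{mk}}{Nc}\Big).$$
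For $k=1$, Weil's bound and $|J_1(x)|\le x/2$ give
\begin{equation}\label{pet}
\sum_f\omega_fa_f(m)=\mathbf 1_{m=1}+O(mN^{-3/2}).
\end{equation}
Next take $k=N$ and $N\nmid m$. If $N\mid c$, then $S(m,N;Nc)=0$. Otherwise its factor at $N$ is a Ramanujan sum equal to $-1$, so $|S(m,N;Nc)|\le d(c)\sqrt{c\gcd(m,N,c)}=d(c)\sqrt c$. This yields
$$\sum_f\omega_fw_fa_f(m)=O(m/N).$$
The same bound holds for $N\mid m$ by \eqref{pet}, since then $w_fa_f(m)=-a_f(m/N)$. Using also $|a_f(m)|\le d(m)\sqrt m$ and $\sum_f\omega_f\ll1$, we obtain
\begin{equation}\label{bm}
b_m=\mathbf 1_{m=1}+O(1/N),\qquad b_m\ll m^{-13/28}.
\end{equation}

If $w_f=\delta$, the root number of $L(f,\chi,s)$ is $\epsilon(\chi)=-\delta\chi(N)\tau(\chi)^2/q$, where $\tau(\chi)$ is the Gauss sum. For positive $X,Y$ with $XY=Nq^2$, the functional equation gives
\begin{equation}\label{afe}
\mathcal L(\chi)=\sum_{m\ge1}b_m\chi(m)e^{-2\pi m/X}+\epsilon(\chi)\sum_{m\ge1}b_m\overline\chi(m)e^{-2\pi m/Y}.
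\end{equation}

\smallskip
\noindent{\bf Case (i)} {\em The conductor $q$ is large.} Let $n\ge2$, and let $\Psi$ be the group generated by $\chi^{p(p-1)}$. It has order $p^{n-2}$, so its common kernel $U\subset(\Z/q\Z)^\times$ has order $p(p-1)$. The characters $\chi\psi$ with $\psi\in\Psi$ are Galois conjugates of $\chi$. We average \eqref{afe} over them, taking
$$X=q^{7/4},\qquad Y=Nq^{1/4}.$$

In the first sum only the $m$ whose class lies in $U$ survive. By the first estimate in \eqref{bm}, those with $m<q$ contribute $e^{-2\pi/X}+O(1/N)$. By the second, the others contribute
$$\ll\sum_{k\ge1}(kq)^{-13/28}e^{-2\pi kq/X}\ll X^{15/28}/q=q^{-1/16}.$$
For $p\nmid m$, expanding the Gauss sums gives
$$\frac1{|\Psi|}\sum_{\psi\in\Psi}\epsilon(\chi\psi)\overline{\chi\psi}(m)=-\frac\delta q\sum_{u\in U}\chi(u)S(1,um\overline N;q)\ll q^{-1/2},$$
where $N\overline N\equiv1\pmod q$ and we used $|S(1,a;q)|\le2\sqrt q$. So by \eqref{bm} the second sum contributes $\ll q^{-1/2}(1+Y/N)\ll q^{-1/4}$.

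The average of $\mathcal L$ is therefore $1+O(N^{-1}+q^{-1/16})$. It is non-zero once both $q$ and $N$ exceed an effective constant $q_1(p)$.

\smallskip
\noindent{\bf Case (ii)} {\em The conductor $q$ is at most $q_1(p)$.} With $X=Y=q\sqrt N$, the formulas \eqref{bm} and \eqref{afe} give
$$\mathcal L(\chi)=1+\epsilon(\chi)+O(N^{-1/2}).$$
As $\chi$, $\delta$ and $N$ vary, $\epsilon(\chi)$ takes finitely many values. So it suffices to find a conjugate of $\chi$ with $\epsilon\ne-1$.

For real $\chi$, our hypothesis says that $\epsilon(\chi)=1$. Otherwise choose $s$ prime to $p$ with $\chi(s)^2\ne1$, and choose $\sigma\in G_\Q$ acting on $\mu_q$ as the $s$th power. Then $\epsilon(\chi^\sigma)=\sigma(\chi(s)^2\epsilon(\chi))$. Hence $\epsilon(\chi)$ and $\epsilon(\chi^\sigma)$ are not both $-1$.
\end{proof}

\section{Application to isogenies}\label{application}

We begin with the size of $\mathcal E$. The number $g_N$ is the index in $\Z_p^\times$ of the closed subgroup generated by $N$. If $p^k$ exactly divides $N^{p-1}-1$, then $g_N\le p^k$. So the elements of $\mathcal E$ between $\sqrt x$ and $x$ lie in $p-1$ residue classes modulo a power of $p$ of size $\asymp\log x$. The Brun-Titchmarsh inequality now gives the bound $O(x/(\log x)^2)$.

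We use the following properties of isogeny characters \cite[Lemma 1 and Remark 1]{Mo95}; see also \cite{Da}. Let $F/\Q$ be Galois and unramified at $N$, and fix a prime $\mathfrak n\mid N$ of $F$. Let $\lambda:G_F\to\F_N^\times$ give the action on a stable line of $E[N]$. Then $\lambda^{12}$ is unramified outside $N$, and for $\xi\in F$ prime to $N$,
\begin{equation}\label{momose}
\lambda^{12}((\xi))\equiv\prod_{\sigma\in\Gal(F/\Q)}\sigma(\xi)^{a_\sigma}\pmod{\mathfrak n}.
\end{equation}
The exponent $a_\sigma\in\{0,4,6,8,12\}$ depends only on the prime $\sigma^{-1}\mathfrak n$. It equals $6$ only if $N\equiv3\pmod4$ and $E$ has additive reduction at that prime.

\begin{proof}[Proof of Theorem \ref{isogeny}]
By Proposition \ref{ramified}, $E$ has potentially good reduction at the prime $\mathfrak p$ above $p$. It acquires good reduction over a totally ramified extension of $F_p$. Let
$$T^2-aT+p=(T-\alpha)(T-\overline\alpha),\qquad a^2<4p,$$
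be the characteristic polynomial of a Frobenius element there. It has a root $c\in\F_N$ with $\lambda^{12}(\mathfrak p)=c^{12}$.

The ideal $\mathfrak p$ is generated by the norm $\pi$ to $F$ of $1-\zeta_{p^k}$, for large $k$. Let $F_0\subset F$ be the decomposition field of $N$, which has degree at most $g_N$, and put $\pi_0=\operatorname{Nm}_{F/F_0}\pi$. The numbers $1-\zeta_{p^k}$ are norm compatible. So $\pi_0$ is a product of at most $p-1$ factors $1-\zeta$, with $\zeta$ a root of unity. For $\xi=\pi$, the product in \eqref{momose} equals
$$\beta=\prod_{\sigma\in\Gal(F_0/\Q)}\sigma(\pi_0)^{a_\sigma}.$$
The size of $\beta$ is thus controlled by $g_N$, whatever the degree of $F$.

Every conjugate of $\pi$ also generates $\mathfrak p$. Hence \eqref{momose} shows that every conjugate of $\beta$ is congruent to $c^{12}$ modulo $\mathfrak n$. It follows that $N$ divides the algebraic integer $(\beta-\alpha^{12})(\beta-\overline\alpha^{12})$ of $F_0$. All its conjugates have absolute value at most
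$$\big(2^{12(p-1)g_N}+p^6\big)^2\le2^{24pg_N}<N.$$
It is therefore zero, and we may assume that $\beta=\alpha^{12}$.

Since $\overline\beta/\beta$ is a root of unity, so is $\overline\alpha/\alpha$. Then $a^2/p$ is an algebraic integer, and $p\mid a$. So the reduction is supersingular and $\Q(\alpha)=\Q(\sqrt{-p})$. As $c\in\F_N$, we get $\left(\frac{-p}N\right)=1$.

If $F$ is real, then $\beta^2=\beta\overline\beta=p^{12}=\prod_\sigma\sigma(\pi_0)^{12}$. In this case the conjugates of $\pi_0$ are multiplicatively independent. Indeed, $\sum_\sigma\chi(\sigma)\log|\sigma\pi_0|$ equals $\log p$ for the trivial character of $\Gal(F_0/\Q)$, and it is a non-zero multiple of $L(1,\overline\chi)$ for the others. Thus $a_\sigma=6$ for all $\sigma$, which gives the last assertion.
\end{proof}

\section{A variant of Proposition \ref{ramified} and proof of Theorem \ref{semistable}}\label{variant}

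At an unramified prime there is no Eisenstein obstruction. However, the conjugates of a point may now reduce to different cusps, so we take the same Atkin-Lehner sign for all characters. As before, $N>N_0(p)$.

\begin{prop}\label{unramified}
Let $F=\Q_n$, and let $\ell\nmid2pN$ be a prime. Suppose that $E/F$ has non-integral $j$-invariant at every prime above $\ell$. Then $G_F$ preserves neither a line nor a pair of lines in $E[N]$.
\end{prop}

\begin{proof}
Suppose otherwise, and fix $\overline\Q\subset\overline\Q_\ell$. Applying Section \ref{points} to each conjugate of $E$, we get $\sigma z=\iota_\sigma(t_\sigma)$ with $t_\sigma\ne0$. Every $\iota_\sigma$ is defined over $W=\Z_\ell[\mu_N]$.

Let $\Xi$ contain one character of $G$ of each order. Only the trivial character is real. So by Theorem \ref{nonvanishing} we can form every $B_\chi$ from a newform with $w_f=-1$. Let $\phi=(\phi_\chi):J^G\to B=\prod_{\chi\in\Xi}B_\chi$, and define
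$$\Phi\big((u_\sigma)_\sigma\big)=\phi\big((\iota_\sigma(u_\sigma)-\iota_\sigma(0))_\sigma\big)\in\widehat B.$$
By Lemma \ref{torsion}, $\Phi((t_\sigma)_\sigma)$ is a torsion point of $B(F)$ in the kernel of reduction. As $\ell$ is odd and unramified in $F$, this point is zero.

On the other hand, $w$ acts on all of $B$ as $-1$, so each $\iota_\sigma'(0)$ acts on $\Lie(B)\otimes W$ as a unit of $W$. After rescaling the coordinates $u_\sigma$ by these units, the differential of $\Phi$ becomes
$$W[G]\longrightarrow\prod_{\chi\in\Xi}R_\chi\otimes W\longrightarrow\Lie(B)\otimes W.$$
The first map is bijective because $\ell\nmid|G|$, and the second is a split injection by Lemma \ref{split}. So $\Phi$ is a closed immersion and all $t_\sigma$ vanish, a contradiction.
\end{proof}

\begin{lem}\label{cartan}
Let $E$ be semistable over $F=\Q_n$, and suppose that $\overline\rho_{E,N}$ is irreducible but not surjective. Then its image normalizes a split Cartan subgroup. The resulting quadratic extension $F'/F$ is unramified at all finite places, and $F'$ has a real place.
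\end{lem}

\begin{proof}
The image has order prime to $N$. At a finite place not dividing $N$, inertia acts unipotently and hence trivially. At a place above $N$, the image of inertia is cyclic of projective order $N-1$ or $N+1$ \cite[\S\S1.11--1.12]{Se72}. So the image is not exceptional. It normalizes a Cartan subgroup, and this subgroup contains the images of all these inertia groups.

The associated character of order at most two is therefore unramified at all finite places. Applying the reciprocity law to $-1$, we see that it is non-trivial at an even number of real places. As $[F:\Q]$ is odd, some complex conjugation lies in the Cartan subgroup. Its eigenvalues are $1$ and $-1$, so the subgroup is split. The character is non-trivial by irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semistable}]
Part (2) follows from Lemma \ref{cartan}, together with Proposition \ref{ramified} if $\ell=p$ and Proposition \ref{unramified} if $\ell\ne p$.

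For part (1), Theorem \ref{isogeny} shows that $\overline\rho_{E,N}$ is irreducible for all $N>N_0(p)$ outside $\mathcal E$. It remains to prove that the primes $N$ for which some curve is as in Lemma \ref{cartan} have density zero.

By Washington \cite{Wa}, the $2$-part of the class number of $\Q(\mu_{p^{n+1}})$ is bounded. This class number is divisible by the narrow class number of $\Q_n$, because $p$ is totally ramified. Quadratic characters inject under restriction along the tower, since its layers have odd degree. So there is an $s_0$ such that every quadratic extension of a layer $\Q_n$, $n\ge s_0$, that is unramified at all finite places comes from such an extension of $\Q_{s_0}$.

Fix $s\ge s_0$. The primes with $N^{p-1}\equiv1\pmod{p^{s+2}}$ have density $p^{-s-1}$. It thus suffices to exclude all but finitely many $N$ with $N^{p-1}\not\equiv1\pmod{p^{s+2}}$.

Let $N$ be such a prime, and let $E$, $F=\Q_n$ and $F'$ be as in Lemma \ref{cartan}, with $n\ge s$. Then $F'=KF$, where $K$ is one of finitely many quadratic extensions of $\Q_s$. The field $K$ has a real place, and its primes above $N$ are inert in $F'$.

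The group $G_{F'}$ acts on $E[N]$ by a character $\lambda$ and its conjugate under $\Gal(F'/F)$, both unramified at the finite places outside $N$. On inertia at a prime $\mathfrak N\mid N$, one of them is trivial and the other is the cyclotomic character \cite[\S\S1.11--1.12]{Se72}. Put $a_{\mathfrak N}=0$ if $\lambda$ is trivial there, and $a_{\mathfrak N}=1$ otherwise. At two primes conjugate over $F$, these numbers add up to $1$.

Choose a prime of $\overline\Q$ above $N$. Each embedding $\sigma:K\to\overline\Q$ then determines a prime $\mathfrak N$, and we put $a_\sigma=a_{\mathfrak N}$. The mean of the $a_\sigma$ is $1/2$. For a unit $u$ of $K$, the reciprocity law for $\lambda$ gives
$$\prod_\sigma\sigma(u)^{2p^{n-s}a_\sigma}\equiv1$$
modulo the chosen prime. The residue of $\prod_\sigma\sigma(u)^{a_\sigma}$ lies in $\F_N^\times$, and $p^{s+2}\nmid N-1$. Hence
$$\prod_\sigma\sigma(u)^{2p^{s+1}a_\sigma}\equiv1.$$

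Let $u$ run through a fixed system of fundamental units of $K$. Only finitely many algebraic numbers can then occur on the left. So for $N$ large in terms of $p$ and $s$, these congruences are equalities, and $\sum_\sigma a_\sigma\log|\sigma u|=0$ for every unit $u$. By Dirichlet's unit theorem, $a_\sigma+a_{\overline\sigma}$ does not depend on $\sigma$, and so it equals $1$. This is impossible when $\sigma$ is a real embedding.
\end{proof}

\end{document}
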